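\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand\Z{\mathbb Z}\newcommand\Q{\mathbb Q}\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}\newcommand\F{\mathbb F}\renewcommand\P{\mathbb P}
\newcommand\cC{\mathcal C}\newcommand\cO{\mathcal O}\newcommand\cE{\mathcal E}
\newcommand\eps{\varepsilon}
\DeclareMathOperator\rad{rad}\DeclareMathOperator\tr{tr}

\begin{document}

\begin{center}
\Large Symmetric matrices with zero diagonal and rational eigenvalues:\\ real and $p$-adic density
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract}: Van Luijk proved that the rational points are Zariski dense on the K3 surface $X$ of symmetric $3\times3$ matrices with zero diagonal, taken together with their eigenvalues. We show that they are dense in $X(\R)\times X(\Q_p)$ for all primes $p$ outside a set of density zero. For the corresponding variety of $n\times n$ matrices, with any $n\ge3$, we show that the rational points are dense in the real locus, are not thin, and cover almost all points modulo every large prime.

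\medskip\noindent{\bf Keywords}: symmetric matrices, eigenvalues, K3 surfaces, genus one fibrations, $p$-adic density, Hilbert property

\begin{center}
\begin{tabular}{rl}
1.&Introduction\\
2.&Elliptic curves and genus one fibrations\\
3.&Fibrations of the K3 surface\\
4.&Fibrations for larger matrices\\
5.&Proof of the theorem for all sizes\\
6.&The rational points on $X$ are $p$-adically dense\\
&References
\end{tabular}
\end{center}

\section{Introduction}

Beukers asked for nontrivial integers $a,b,c$ such that
$$
\begin{pmatrix}0&a&b\\a&0&c\\b&c&0\end{pmatrix}
$$
has three integral eigenvalues $x,y,z$; see [BLV]. Up to scaling, the solutions are rational points of the surface $X\subset\P^5$ with equations
$$
x+y+z=0,\qquad xy+yz+zx=-a^2-b^2-c^2,\qquad xyz=2abc.
$$
The main theorem of van Luijk [vL] says that $X(\Q)$ is Zariski dense. He also showed that the minimal resolution $Y$ of $X$ is a K3 surface that is not Kummer. We ask how well the rational solutions approximate the real and $p$-adic ones, and what happens for larger matrices.

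Let $H_n$ be the space of symmetric $n\times n$ matrices with zero diagonal. Let $X_n\subset\P(H_n\oplus\mathbb A^n)$ be the variety of pairs $(M,\lambda)$ with
$$
\tr M^k=\lambda_1^k+\dots+\lambda_n^k\qquad(k=1,\dots,n).
$$
Thus $\lambda$ lists the eigenvalues of $M$, and $X_3=X$. The quotient of $X_n$ by the permutations of the $\lambda_i$ is $\P(H_n)$. Hence $X_n$ is a complete intersection of dimension $\binom n2-1$, and by adjunction its dualizing sheaf is trivial for every $n$. A set of rational points is \emph{thin} if, outside a proper subvariety, it is covered by the images of the rational points of finitely many irreducible covers of degree greater than $1$.

\begin{theorem}\label{all}
Let $n\ge3$.
\begin{itemize}
\item[\rm(a)] The rational points in a nonempty open subset of $X_n(\R)$ never form a thin set. In particular, $X_n(\Q)$ is Zariski dense in $X_n$ and dense in $X_n(\R)$.
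\item[\rm(b)] The proportion of points of $X_n(\F_p)$ that are reductions of rational points tends to $1$ as $p\to\infty$.
\end{itemize}
\end{theorem}

So every real symmetric matrix with zero diagonal is a limit of such matrices with rational entries and rational eigenvalues. For the original surface we prove more.

\begin{theorem}\label{padic}
For every $\eps>0$, the set $X(\Q)$ is dense in $X(\R)\times X(\Q_p)$ for all but $O_\eps(T^{15/16+\eps})$ of the primes $p\le T$. The same holds for $Y$.
\end{theorem}

Skorobogatov's conjecture on the Brauer--Manin obstruction for K3 surfaces predicts that the exceptional primes are finite in number, and that one can approximate at all other primes simultaneously. We do not prove either of these stronger statements. Swinnerton-Dyer [SD] proved $2$-adic density on some diagonal quartics, and Pannekoek [Pa] proved $p$-adic density for infinitely many $p$ on a Kummer surface. Konstantinou, Navone and Spencer [KNS] treat the Kummer surfaces of squares $E\times E$. They obtain a set of primes of density one if $E$ has no complex multiplication, all large primes if $E$ also has a rational point of order $2$, and all primes for one particular curve. Their method uses quadratic twists of $E$. As far as we know, Theorem \ref{padic} is the first result for a set of primes of density one on a K3 surface that is not Kummer, and for $n\ge4$ even Zariski density on $X_n$ is new.

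Section 2 concerns varieties with enough genus one fibrations. The argument for real density extends the one used for surfaces in [LMvL] and [SD]. The argument for thin sets is that of Corvaja and Zannier [CZ] and Demeio [De]; indeed, that $X(\Q)$ is not thin follows from [De] and Proposition \ref{K3complete}. We also prove a zero--one law modulo $p$, using chains of curves in the manner of Koll\'ar [Ko].

In Section 3 we find rational points in a positive proportion of the residue classes of $Y$. This adapts ideas of Gupta and Murty [GM1, GM2] (see also [HV]) and uses ramified multisections as in [BT]. Section 4 constructs fibrations of $X_n$, and Section 5 proves Theorem \ref{all} by induction on $n$. In Section 6 we show that, for most $p$, one residue class of $Y$ in which the rational points are not dense produces a positive proportion of such classes. The idea of enlarging a set by switching between fibrations comes from Bourgain, Gamburd and Sarnak [BGS]. Here the growth comes from an incidence bound.

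\section{Elliptic curves and genus one fibrations}

Throughout, $p$ is a sufficiently large prime and $\ell$ is a prime. The finitely many varieties and maps under consideration are reduced modulo $p$, and we use the Lang--Weil estimates freely. The symbol $o(1)$ refers to $p\to\infty$ with everything else fixed.

Let $E$ be a uniformly random isomorphism class of elliptic curves over $\F_p$. We use two standard facts.
\begin{itemize}
\item[(E1)] For $q\le p^{1/4}$, the expected number of points of exact order $q$ in $E(\F_p)$ is $O(1)$. This is Weil's bound for the modular curve $X_1(q)$, of genus $O(q^2)$.
\item[(E2)] For every $q$, we have $\Pr(q\mid\#E(\F_p))\ll(\log p)^2(q^{-1}+p^{-1/2})$. See [Le], Prop.~1.9.
\end{itemize}
If the $\ell$-Sylow subgroup of $E(\F_p)$ is not cyclic, then $\ell\mid p-1$ by the Weil pairing, and $\ell^2\mid\#E(\F_p)$. By (E2), the probability that this happens for some $\ell>p^{1/5}$ is $o(1)$.

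\begin{lemma}\label{index}
Fix $L\ge2$ and let $N=\operatorname{lcm}(1,\dots,L)$. For uniformly random $Q\in E(\F_p)$, the probability that $NE(\F_p)\not\subset\Z Q$ is $O(1/(L\log L))+o(1)$.
\end{lemma}
\begin{proof}
Let $q_\ell$ be the least power of $\ell$ exceeding $L$. If the event occurs, then for some $\ell$ at least $\varphi(q_\ell)$ characters of order $q_\ell$ are trivial on $Q$. For $\ell\le p^{1/4}$ this has probability $O(q_\ell^{-2})$ by (E1), and $\sum_\ell q_\ell^{-2}\ll1/(L\log L)$. At most four larger primes divide $\#E(\F_p)$. We may assume that their Sylow subgroups are cyclic, and then each contributes at most $p^{-1/4}$.
\end{proof}

Write $m=\#E(\F_p)$. Let $e=e(E)$ be the exponent of the product of the noncyclic Sylow subgroups of $E(\F_p)$, and set $\nu(E)=\varphi(m/e)$.

\begin{lemma}\label{nu}
Every point of $E(\F_p)$ is a multiple of at least $\nu(E)$ points. For $s\ge1$ and $\eps>0$ we have
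$$\Pr(\nu(E)\le p/s)\ll_\eps s^{-1+\eps}+p^{-1/2+\eps}.$$
\end{lemma}
\begin{proof}
For $i\le j$, every element of $\Z/\ell^i\times\Z/\ell^j$ lies in a cyclic subgroup of order at least $\ell^i$. So every point lies in a cyclic subgroup of order divisible by $m/e$. This gives the first claim.

If $\nu(E)\le p/s$, then $e\cdot m/\varphi(m)\ge s/2$. For fixed $k$ we have $(m/\varphi(m))^k\ll\sum q^{-1/2}$, summed over squarefree $q\mid m$. The terms with $q>p^{1/4}$ contribute $O(1)$, and each other term occurs with probability $O(1/\varphi(q))$ by (E1). So all moments of $m/\varphi(m)$ are bounded, and it suffices to prove the stated bound for $\Pr(e\ge s)$.

The curve has at least $\varphi(e)\rad(e)$ points of order $e$. By (E1), a given value $e\le p^{1/4}$ has probability $O(1/(\varphi(e)\rad(e)))$. Since $\sum_e e^{-\eps}/\rad(e)$ converges, these values contribute $O(s^{-1+2\eps})$. Since $\rad(e)\mid p-1$, the number of possible values of $e$ is at most $(2p)^\eps\prod_{\ell\mid p-1}(1-\ell^{-\eps})^{-1}\ll p^{2\eps}$. Apply (E2) to those that are at least $\max(s,p^{1/4})$, and rename $\eps$.
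\end{proof}

Now let $W$ be a normal, projective, geometrically integral variety over $\Q$.

\begin{definition}
A \emph{fibration} of $W$ consists of a smooth proper family $\pi\colon\cC\to B$ of genus one curves with nonconstant $j$-invariant, over a smooth geometrically integral base, a birational morphism $\cC\to W$, and a line bundle $\mathcal L$ of relative degree $d\in\{1,4\}$, all defined over $\Q$.
\end{definition}

Let $J\to B$ be the Jacobian, and put $\theta(w)=d[w]-\mathcal L\in J_{\pi(w)}$. If $w$ is rational, so are all points of $w+\Z\theta(w)$. When $\mathcal L$ comes from a zero section, these are the multiples of $w$. Let $U_\pi\subset W$ be the largest open set over which $\cC\to W$ is an isomorphism. A prime divisor is \emph{horizontal} for $\pi$ if it meets $U_\pi$ and dominates $B$. A \emph{cover} is a finite surjective morphism from a normal integral variety.

\begin{definition}
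A finite collection of fibrations is \emph{complete} if
\begin{itemize}
\item[\rm(C1)] every prime divisor of $W_\C$ is horizontal for one of them, and
\item[\rm(C2)] every cover of $W_\C$ of degree greater than $1$ induces a ramified cover of the generic fiber of one of them.
\end{itemize}
\end{definition}

For the rest of this section $\pi_1,\dots,\pi_r$ is a complete collection, with indices read modulo $r$. Choose a dense open set $U\subset\bigcap U_{\pi_i}$ on which no $\theta(w)$ has order at most $12$. By Mazur's theorem, $\theta(w)$ has infinite order for $w\in U(\Q)$.

For a positive integer $N$, let $V_k^N$ be the variety of \emph{chains} $(w_0,h_1,\dots,h_k)$. Here $h_i$ lies in the Jacobian of the $\pi_i$-fiber through $w_{i-1}$, we put $w_i=w_{i-1}+Nh_i$, and all $w_i$ must lie in $U$. The map $V_k^N\to V_{k-1}^N$ is smooth, with geometrically irreducible fibers and the section $h_k=0$. Let $\rho_k\colon V_k^N\to W\times W$ send a chain to $(w_0,w_k)$.

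\begin{lemma}\label{chains}
For some $k=O(\log 2N)$, the map $\rho_k$ is dominant with geometrically irreducible generic fiber.
\end{lemma}
\begin{proof}
Work over $\C$. The closures of the images of the $\rho_k$ are irreducible, increasing, and independent of $N$. So from some $k_0$ on they equal one variety $T\subset W\times W$. If two very general points $w,w'$ lie on a common fiber, then concatenating chains shows that the fibers $T(w)$ and $T(w')$ contain each other. Thus the rational map $w\mapsto T(w)$ to the Chow variety is constant along all the fibrations. If it were nonconstant, it would yield a nonconstant function constant along all the fibrations, whose zeros violate (C1). So it is constant. As $w\in T(w)$, we get $T=W\times W$.

Fix a very general $w_0$. For $k\ge k_0$, let $Z_k$ be the normalization of $W$ in the algebraic closure of $\C(W)$ in the function field of the variety of chains of length $k$ starting at $w_0$. Its degree $d_k$ is the number of components of a general fiber of $\rho_k$. This variety of chains is smooth, so it has a morphism to $Z_k$. Restricting to $h_k=0$ gives a surjection $Z_{k-1}\to Z_k$ over $W$ for $k>k_0$. Hence $d_k\mid d_{k-1}$.

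For $k>k_0$, the \'etale map $h\mapsto w_{k-1}+Nh$ onto a general $\pi_k$-fiber lifts to $Z_k$. So one component above that fiber is unramified. The components above the geometric generic fiber are conjugate, so all are unramified. By (C2), the sequence $d_k$ cannot stay constant for $r$ steps unless it has reached $1$. Finally, $d_{k_0}\ll N^{2k_0}$, because $V_{k_0}^N\to V_{k_0}^1$ is finite of degree $N^{2k_0}$.
\end{proof}

Shrink $U$ so that each $\pi_i$ has a nowhere vanishing vector field on $U$ tangent to its fibers. These fields and their iterated brackets span the tangent space at a general point. Otherwise, by the theorem of Frobenius, $\rho_k$ would map all chains near a general constant chain into an analytic hypersurface, contrary to Lemma \ref{chains}. Shrink $U$ so that they span everywhere on it.

\begin{proposition}\label{real}
Let $w\in U(\Q)$, and let $O_p$ be an open neighborhood of $w$ in $W(\Q_p)$. The closure $\Omega$ of $O_p\cap U(\Q)$ in the smooth real locus of $W$ contains the connected component of $w$.
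\end{proposition}
\begin{proof}
Take $w'\in O_p\cap U(\Q)$ and one of the fibrations $\pi$. The $\Q_p$-points of an elliptic curve form a profinite group, so $w'+N\Z\theta(w')\subset O_p$ for some $N$. These points are dense in the real component of the fiber through $w'$. Passing to limits, we find that $\Omega$ contains an arc of the fiber around every point of $\Omega\cap U_\pi(\R)$. By the Chow--Rashevskii theorem, $\Omega\cap U(\R)$ is a union of components of $U(\R)$.

Removing a subvariety of codimension $2$ disconnects no component of the smooth real locus. By (C1) we may therefore assume that $W\setminus U$ is a smooth divisor, each point of which lies in some $U_\pi$ with the $\pi$-fiber crossing the divisor transversally. If $\Omega$ contains one side of the divisor near such a real point, it contains the crossing arc, and hence the other side.
\end{proof}

\begin{proposition}\label{thin}
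If $O\subset W(\R)$ is open and $O\cap W(\Q)$ is Zariski dense, then $O\cap W(\Q)$ is not thin.
\end{proposition}
\begin{proof}
Suppose that, after shrinking $U$, every point of $O\cap U(\Q)$ lifts to a rational point on one of the geometrically integral covers $Z_1,\dots,Z_k$ of degree greater than $1$. Take $k$ minimal; then $k\ge1$. Choose $\pi$ such that $Z_1$ is ramified on its generic fiber. After shrinking $B$ and $U$, the normalizations of $\cC$ in the $Z_i$ are smooth over $B$, and for $i=1$ all geometric components of their fibers have genus at least $2$.

Let $w\in O\cap U(\Q)$, with fiber $C$, and let $N=(\max\deg Z_i)!$. Infinitely many points of $w+N\Z\theta(w)$ lie in $O\cap U(\Q)$. By Faltings' theorem, one of them, say $w'$, lifts to a rational point on a component $C'$ of genus one, belonging to some $Z_i$ with $i\ge2$. With $w'$ and its lift as origins, $C'\to C$ is an isogeny of degree dividing $N$, and $w\in NC(\Q)$. The dual isogeny shows that $w$ lifts to $C'(\Q)$. So $Z_1$ can be omitted, a contradiction.
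\end{proof}

Call $A\subset W(\F_p)$ \emph{stable} if it contains the image of $w+\Z\theta(w)$ for each of our fibrations $\pi$ and each $w\in A\cap U_\pi(\F_p)$ with $p\nmid\#J_{\pi(w)}(\F_p)$. The reduction of $W(\Q)$ is stable.

\begin{proposition}\label{zeroone}
The density $\alpha$ of a stable subset of $W(\F_p)$ satisfies $\alpha(1-\alpha)=o(1)$, uniformly in the subset.
\end{proposition}
\begin{proof}
Fix $L$ and $N$ as in Lemma \ref{index}, and take $k=O(\log N)=O(L)$ from Lemma \ref{chains}. For a uniformly random chain in $V_k^N(\F_p)$, each $w_i$ is uniformly distributed up to $o(1)$ in total variation. By Lemma \ref{chains}, so is the pair $(w_0,w_k)$. Hence the chain starts in the stable set and ends outside it with probability $\alpha(1-\alpha)+o(1)$.

For random $w\in U(\F_p)$, the curve $J_{\pi(w)}$ lies in a given isomorphism class with probability $O(1/p)$, as $j$ is nonconstant. As $w$ runs through a fiber, $\theta(w)$ is uniform on a coset of a subgroup of index at most $16$. By Lemma \ref{index} and (E2), a given step leaves the stable set with probability $O(1/(L\log L))+o(1)$. So $\alpha(1-\alpha)\le O(1/\log L)+o(1)$. Let $L\to\infty$.
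\end{proof}

\section{Fibrations of the K3 surface}

We recall the following from [vL], Sections 3 and 6. Let $G$ be the group generated by the permutations of $x,y,z$, the permutations of $a,b,c$, and the sign changes of two of $a,b,c$. The surface $X$ has twelve nodes, which form one $G$-orbit. The function $f=x/a$ defines an elliptic fibration of $Y$, with zero section $\cO\colon a+b=c-y=0$ and Weierstrass equation
\begin{equation}\label{weier}
E_t\colon\quad v^2=u\big(u-8t(t^2-1)\big)\big(u-(t^2-1)(t+2)^2\big).
\end{equation}
For $t\notin\{0,\infty,\pm1,\pm2\}$, the fiber is a smooth intersection of two quadrics in the $\P^3$ with coordinates $y,a,b,c$. The fibers above $\pm1$ have type $I_0^*$. Each consists of four exceptional curves and the conic $x=\pm a$, $b=\mp c$. The conic $T_2\colon a+c=b-z=0$ is the section $(0,0)$, and
$$P=\big(2t^3(t+1),\,2t^2(t+1)^2(t-2)^2\big)$$
has infinite order. The pencil $g=(a+b)/(c-y)$ gives a second genus one fibration.

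Evaluating the characteristic polynomial at $c$ gives
\begin{equation}\label{ident}
(c-x)(c-y)(c-z)=-c(a+b)^2.
\end{equation}
Let $\cE$ be the exceptional curve above $[x:y:z:a:b:c]=[1:1:-2:1:-1:1]$.

\begin{proposition}\label{K3complete}
The curves $\cE$, $T_2$ and $a=x=0$ are sections of $g$. The $G$-conjugates of $f$ and $g$, with singular fibers removed, form a complete collection of fibrations of $Y$.
\end{proposition}
\begin{proof}
By (\ref{ident}), the curve $\cE$ is the conic $3(c-x)(c-y)=-(a+b)^2$ in the coordinates $c-x$, $c-y$, $a+b$. On $T_2$ we have $y^2+yb=2a^2$ and $g=-(a+b)/(a+y)$. On $a=x=0$ we have $y^2=b^2+c^2$ and $g=b/(c-y)$. In each case $g$ is projection from a point of the conic, so it has degree $1$.

The fiber $g=0$ contains a cycle, formed by the conics $a+b=c-x=0$ and $a+b=c-z=0$ and the exceptional curves above their two common nodes. It is therefore multiplicative, and the $j$-invariant of $g$ is nonconstant. So is that of $f$, by (\ref{weier}).

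The exceptional curves and the nine conics making up $abc=0$ are sections of conjugates of $g$. On any other curve, one of the nine ratios $x/a,\dots,z/c$ is nonconstant. This proves (C1). As $Y$ is smooth and simply connected, every nontrivial cover has a branch curve, so (C2) follows.
\end{proof}

\begin{proposition}\label{seed}
There are sections $Z_1,\dots,Z_{41}$ of $f$, defined over $\Q$, such that every stable subset of $Y(\F_p)$ containing all $Z_i(\F_p)$ has density $1-o(1)$.
\end{proposition}
\begin{proof}
Let $f'=z/a$, which also has $\cO$ as a section, and let $P'=P+T_2$. The $u$-coordinate of $P'$ has a double pole at $t=0$. So the sections $kP'$ all pass through the rational point $\cO(0)$, with distinct tangents. Hence $f'$ restricted to $kP'$ is unramified at this point for all $k$ but at most one.

We claim that the restrictions of $f'$ to the $kP'$ together have infinitely many critical values. Locally write $E_t=\C/(\Z+\Z\tau(t))$ and $P'(t)=\omega(t)=r_1(t)+r_2(t)\tau(t)$, with $\omega$ holomorphic and $r_1,r_2$ real. As $P'$ is not torsion, Manin's theorem of the kernel shows that $(r_1,r_2)$ is not constant. So $\kappa=\omega'(t_0)-r_2(t_0)\tau'(t_0)$ is nonzero for infinitely many $t_0$. For such $t_0$, a subsequence of the maps $s\mapsto kP'(t_0+s/k)$ converges locally uniformly to a map $s\mapsto s_0+\kappa s$ onto $E_{t_0}$. By Hurwitz's theorem, every critical value of $f'$ on $E_{t_0}$ is a limit of critical values on the $kP'$. Now (\ref{ident}), with $a$ and $c$ exchanged, shows that $1-y/a=f'+1+t_0$ has zeros of even order on $E_{t_0}$. So $-1-t_0$ is a critical value, and the claim follows.

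We can therefore choose $Z_1,\dots,Z_{41}$ successively among the $kP'$, unramified for $f'$ at $\cO(0)$, so that $Z_i$ has a critical value that is neither a singular value of $f'$ nor a critical value of an earlier $Z_j$. Let $\Gamma$ be the normalization of the component of their fiber product through $(\cO(0),\dots,\cO(0))$. It is geometrically irreducible, as this point is smooth and rational. The pullback $E$ of $f'$ to $\Gamma$ has sections $Q_i$ given by the $Z_i$. They are linearly independent. Indeed, division by an integer is unramified at smooth fibers, so a relation with last term a nonzero multiple of $Q_i$ would contradict the choice of $Z_i$.

Take a random $\gamma\in\Gamma(\F_p)$ with smooth fiber. Each isomorphism class of $E_\gamma$ has probability $O(1/p)$, so (E1) and (E2) apply. Let $I_i$ be the index of $\Z Q_i(\gamma)$ in $E_\gamma(\F_p)$. Fix a large $L$, and consider three ranges of primes.

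\emph{Primes $\ell\le L$.} By (E1), with probability $1-O(L^{-2})$ all these Sylow subgroups have exponent at most $L^3$.

\emph{Primes $L<\ell\le p^{1/5}$.} As $L$ is large, the monodromy of $E[\ell]$ over $\C(\Gamma)$ is $\mathrm{SL}_2(\F_\ell)$ by Igusa's theorem, and $Q_i$ is not divisible by $\ell$ in the finitely generated group $E(\C(\Gamma))$. The monodromy of the affine plane $[\ell]^{-1}Q_i$ is then all of $\F_\ell^2\rtimes\mathrm{SL}_2(\F_\ell)$. For otherwise it contains no nonzero translation, and the unique fixed point of its central element $-1$ divides $Q_i$ by $\ell$.

The nonconstant affine functions $[\ell]^{-1}Q_i\to\F_\ell$ thus form a geometrically connected cover of $\Gamma$ of degree less than $\ell^3$, \'etale outside a fixed finite set. By tame specialization ([SGA1], XIII), its reduction is geometrically connected of genus $O(\ell^3)$, for $p$ beyond a bound independent of $\ell$. So it has $O(p+\ell^3\sqrt p)$ points over $\F_p$.

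Suppose that $\ell\mid I_i$, and let $\Phi$ denote Frobenius. The Kummer isomorphism $E_\gamma(\F_p)/\ell\cong E_\gamma[\ell]/(\Phi-1)$ gives a nonzero $\Phi$-invariant linear form on $E_\gamma[\ell]$ that kills $\Phi Q-Q$ whenever $\ell Q=Q_i(\gamma)$. All affine functions whose linear part is a multiple of this form are $\Phi$-invariant. So at least $\ell(\ell-1)$ rational points lie above $\gamma$, and
$$\Pr(\ell\mid I_i)\ll\ell^{-2}+\ell p^{-1/2}.$$
The sum over this range and over all $i$ is $O(1/L)+o(1)$.

\emph{Primes $\ell>p^{1/5}$.} If nine of the $Q_i(\gamma)$ generate a group of order at most $s=2p^{4/5}$, they satisfy a nontrivial relation with coefficients at most $s^{1/9}$ in absolute value. There are $O(s)$ such relations. Each defines a nonzero section of height $O(s^{2/9})$, whose intersection number with the zero section is nonnegative and $O(s^{2/9})$. Intersection numbers are preserved by reduction and the zero section has negative square, so the relation holds at $O(s^{2/9})$ points $\gamma$. This excludes $O(p^{44/45})$ points in all.

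We may also assume that the Sylow subgroups in this range are cyclic. Then the $Q_i(\gamma)$ with $\ell\mid I_i$ all lie in $\ell E_\gamma(\F_p)$, which has order at most $s$. So each $\ell$ divides at most eight of the $I_i$. At most five primes in this range divide the group order, so some $I_i$ is divisible by none of them.

Altogether, for at least half of the $\gamma$ some $I_i$ is bounded in terms of $L$. A stable set containing the $Z_i(\F_p)$ therefore has $\gg p$ points in each of $\gg p$ fibers of $f'$. Apply Proposition \ref{zeroone}.
\end{proof}

\section{Fibrations for larger matrices}

In this section $n\ge4$. A matrix is \emph{derogatory} if it has an eigenspace of dimension at least $2$. Let $\Sigma_n\subset\P(H_n)$ be the locus of such matrices; for size three it consists of the four points $[a:b:c]=[1:\pm1:\pm1]$. Let $\Sigma_n^\circ$ be the open subset where there are $n-1$ distinct eigenvalues and the repeated one is nonzero.

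\begin{lemma}\label{sing}
\begin{itemize}
\item[\rm(a)] The singular locus of $X_n$ is the preimage of $\Sigma_n$.
\item[\rm(b)] The locus $\Sigma_n$ is geometrically irreducible of codimension $2$. The variety $X_n$ is normal and geometrically integral.
\item[\rm(c)] The determinant is irreducible on $H_n$. A general singular matrix in $H_n$ has distinct eigenvalues. A general member of $\Sigma_n$ is invertible and lies in $\Sigma_n^\circ$.
\item[\rm(d)] Above a point of $\Sigma_n^\circ$, the variety $X_n$ is locally given by $\delta^2=u^2+v^2$, where $\delta$ is the difference of the two colliding eigenvalues and $u,v$ are part of a system of analytic coordinates on $\P(H_n)$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) A linear combination of the differentials of the equations has the form $\tr(h(M)\,dM)-\sum h(\lambda_i)\,d\lambda_i$, with $h$ a polynomial of degree less than $n$. It vanishes exactly when $h(M)$ is diagonal with all eigenvalues zero, that is, when $h(M)=0$. A nonzero $h$ of this kind exists exactly when $M$ is derogatory.

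(b) Among all symmetric matrices, the derogatory ones form an irreducible variety of codimension $2$. So each component of $\Sigma_n$ has codimension at most $2$. Consider the pairs $(K,[M-\lambda])$, where $K$ is a plane in the kernel of $M-\lambda$. Here $M-\lambda$ is any nonzero element of $\operatorname{Sym}^2K^\perp$ with constant diagonal. For fixed $K$ these matrices form a space of dimension $d_0+d(K)$, where $d_0=\binom{n-1}2-(n-1)$ and $d(K)$ is the dimension of the space of traceless diagonal quadratic forms $\Lambda$ vanishing on $K^\perp$. Note that $\dim\P(H_n)-2=d_0+2n-5$.

A stratum of planes with $d(K)>0$ gives a family of pairs whose dimension exceeds that of the corresponding family of pairs $(K,[\Lambda])$ by $d_0$. The form $\Lambda$ has rank $2$, $3$ or $4$, and the latter pairs form families of dimension $n-2$, $2$ and $3$ respectively. For $n\ge5$ these numbers are less than $2n-5$, so only the irreducible family with $d(K)=0$ gives a component. For $n=4$ that family is empty, as $d_0=0$, and only rank $4$ gives a component. It parametrizes the lines on the quadrics $\Lambda$, and is irreducible because $\det\Lambda$ is not a square. In both cases the dimension is $d_0+2n-5$. By (a), the connected complete intersection $X_n$ is regular in codimension one, hence normal and geometrically integral.

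(c) Write $\det M=-v^T\operatorname{adj}(M_0)v$, with $M_0\in H_{n-1}$. This quadratic form in $v$ has rank $n-1\ge3$. Its coefficients have no common factor, since they vanish together only at derogatory $M_0$. So it is irreducible. Every real traceless symmetric matrix is orthogonally similar to one in $H_n$: choose a unit vector on which its quadratic form vanishes, and use induction. So all real spectra with sum zero occur, which gives the other claims.

(d) Let $K$ be the eigenplane. For nearby matrices it deforms to an invariant plane, with a holomorphic orthonormal frame. Let $u,v$ be twice the two entries of the traceless part of the matrix on this plane. Then $\delta^2=u^2+v^2$. The derivative of $(u,v)$ in the direction $M'$ is given by the traceless part of the compression of $M'$ to $K$. If it were not surjective, some nonzero symmetric matrix with image in $K$ would be orthogonal to $H_n$, hence diagonal. Then $K$ would contain a coordinate vector, which forces the eigenvalue to be zero.
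\end{proof}

The orthogonal decompositions $\beta=(V_1,V_2,L_5,\dots,L_n)$ of $n$-space into two planes and $n-4$ lines form a smooth, geometrically integral variety over $\Q$, of dimension $\binom n2-2$. The symmetric matrices preserving $\beta$ form a space of dimension $n+2$. Its intersection $H_\beta$ with $H_n$ thus has dimension at least $2$. Let $q_1,q_2$ be the quadratic forms on $H_\beta$ giving the discriminants of the characteristic polynomials on $V_1,V_2$.

Let $B$ be the open set where $\dim H_\beta=2$ and $q_1q_2$ has four distinct zeros. Over $B$ we have the smooth genus one curves
$$\delta_1^2=q_1(M),\qquad\delta_2^2=q_2(M)\qquad(M\in H_\beta)$$
in $\P^3$, with $\mathcal L=\cO(1)$. Their total space $\cC$ maps to $X_n$: we take $\lambda_1,\lambda_2$ and $\lambda_3,\lambda_4$ to be the eigenvalues on $V_1$ and $V_2$, with differences $\delta_1$ and $\delta_2$, and $\lambda_i$ to be the eigenvalue on $L_i$ for $i\ge5$. Call this family $\pi_{12|34}$. Permuting the eigenvalues gives families $\pi_{ij|kl}$.

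If $M$ is not derogatory, then $(M,\lambda)$ determines $\beta$. If $M$ has $n-1$ distinct eigenvalues, then only the splitting of the eigenplane is undetermined, so the fiber of $\cC\to X_n$ has dimension at most $1$. Inserting a zero row, column and eigenvalue embeds $X_{n-1}$ in $X_n$, and for $n\ge5$ it carries fibers to fibers. Unless we say otherwise, we insert them in the last position.

Write $v\odot v'=vv'^T+v'v^T$, and let $e_n$ be the last coordinate vector. Take $(M_0,\mu)\in X_{n-1}$ with distinct eigenvalues and $\mu_1\ne0$, and $v$ in the eigenline of $\mu_1$. The matrix $M_0+v\odot e_n$ has eigenvalues $\lambda_1,\mu_2,\dots,\mu_{n-1},\lambda_n$, where
$$\lambda_1+\lambda_n=\mu_1,\qquad\lambda_1\lambda_n=-v^Tv.$$
Let $R_n\subset X_n$ be the closure of the set of these points. It is generically a conic bundle over $X_{n-1}$ with a section, so it is birational over $\Q$ to $X_{n-1}\times\P^1$.

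\begin{proposition}\label{exist}
The $\pi_{ij|kl}$ are fibrations of $X_n$. For $\pi=\pi_{12|3n}$ the following hold.
\begin{itemize}
\item[\rm(a)] The map $w\mapsto(J_{\pi(w)},\theta(w))$ from $R_n\cap U_\pi$ to the moduli surface of elliptic curves with a point is dominant.
\item[\rm(b)] A general fiber has a point above $\Sigma_n^\circ$ at which $\lambda_1-\lambda_3$ has a simple zero. For $n=4$, a general line $\P(H_\beta)$ meets $\Sigma_4$ in exactly four points, and each lies below such a point.
\end{itemize}
\end{proposition}
\begin{proof}
First let $n=4$. Take general $a,b,\lambda\in\C$ with $a^2+b^2=1$, and set
$$v_1=\tfrac1{\sqrt2}(1,a,b,0),\qquad v_2=(0,b,-a,0),\qquad v_3=\tfrac1{\sqrt2}(-1,a,b,0).$$
Let $\gamma^2=\lambda/(2\lambda-1)$, $\sigma^2=1-\gamma^2$ and $\kappa=\sqrt2(b^2-a^2)/(ab)$. Put $u_1=\gamma v_1+\sigma e_4$ and $u_4=-\sigma v_1+\gamma e_4$. Then $u_1,v_2,v_3,u_4$ is an orthonormal basis, and the matrices
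\begin{align*}
M&=\lambda u_1u_1^T-v_3v_3^T+(1-\lambda)u_4u_4^T
=v_1v_1^T-v_3v_3^T+\gamma\sigma(2\lambda-1)\,v_1\odot e_4,\\
M'&=2v_3v_3^T-2v_2v_2^T+(\kappa/\gamma)\,u_1\odot v_2-(1/\sigma)\,u_4\odot v_3
\end{align*}
have zero diagonal. With its eigenvalues $(\lambda,0,-1,1-\lambda)$, the matrix $M$ gives a point $w\in R_4$.

Let $\beta=(\langle u_1,v_2\rangle,\langle v_3,u_4\rangle)$. A member of $H_\beta$ is determined by its upper left block $M_0\in H_3$, since $\gamma\sigma(\gamma^2-\sigma^2)\ne0$. This block satisfies the nontrivial condition $v_2^TM_0v_3=0$. So $H_\beta=\langle M,M'\rangle$. The two blocks of $M+tM'$ have characteristic polynomials
$$\chi_1=(T-\lambda)(T+2t)-\alpha t^2,\qquad\chi_2=(T+1-2t)(T-1+\lambda)-t^2/\sigma^2,$$
where $\alpha=\kappa^2/\gamma^2$ and $\lambda$ are independent parameters. Thus
$$q_1=(\lambda+2t)^2+4\alpha t^2,\qquad q_2=(\lambda-2+2t)^2+4t^2/\sigma^2.$$
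Hence $\beta\in B$. As $M$ is not derogatory, $\cC\to X_4$ is birational.

In the coordinate $1/t$, the point $w$ lies above $\infty$, and the zeros of $q_i$ are $c_i\pm r_i$ with
$$\frac{r_1^2}{(c_1-c_2)^2}=-\frac{\alpha(\lambda-2)^2}4,\qquad\frac{r_2^2}{(c_1-c_2)^2}=-\frac{\lambda^2(2\lambda-1)}{4(\lambda-1)}.$$
So these five points have two moduli. The pair $(J,\theta(w))$ determines the fiber $C$ together with $\mathcal L$ and $w$. The map $C\to\P(H_\beta)$ is the quotient by a subgroup of the finite group $\operatorname{Aut}(C,\mathcal L)$. The pair therefore determines the five points up to finitely many choices. This proves (a), and shows that $j$ is nonconstant.

No block is scalar, as $q_1,q_2$ have simple zeros. So a member of the pencil is derogatory exactly when the quartic resultant of $\chi_1,\chi_2$ vanishes. On the smooth conic $\chi_2=0$, the function $(T-\lambda)(T+2t)/t^2$ has two double poles. It therefore takes the general value $\alpha$ at four distinct points, which avoid any given finite set. At these points the eigenvalues $T$ (twice), $\lambda-2t-T$ and $2t-\lambda-T$ are three distinct nonzero numbers. So the resultant has four simple zeros, all in $\Sigma_4^\circ$. This is an open condition on $\beta$, and it gives (b).

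Now let $n\ge5$ and use induction. Inserting zeros in position $n-1$ maps $R_{n-1}$ into $R_n$, and a general point keeps distinct eigenvalues. This shows that $B$ is nonempty, that $\cC\to X_n$ is birational, and that (a) holds. For size $n-1$ the base has dimension $\dim\Sigma_{n-1}+1$, so a general fiber avoids any given proper closed subset of $\Sigma_{n-1}^\circ$. The point in (b) may thus be taken with invertible matrix, and then it also lies above $\Sigma_n^\circ$. The simple zero persists on nearby fibers.
\end{proof}

At a point with distinct eigenvalues, the eigenlines define the decomposition $\beta$. So $\pi_{ij|kl}$ extends near such a point to a map into the variety of all decompositions. Also, $X_n\to\P(H_n)$ is \'etale there.

\begin{lemma}\label{normal}
Let $\xi=(M_0,\mu)$ be a general point of $X_{n-1}\subset X_n$, with eigenvectors $v_1,\dots,v_{n-1}$. For distinct $i,j,k<n$, the map $\pi_{jk|in}$ is a submersion at $\xi$, and its fiber has tangent direction $v_i\odot e_n$. These $n-1$ directions span the normal space of $X_{n-1}$ at $\xi$.
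\end{lemma}
\begin{proof}
The space $H_\beta$ is spanned by $v_i\odot e_n$ and the matrices in $H_{n-1}$ having all $v_l$ with $l\ne j,k$ as eigenvectors. We claim that the latter are the multiples of $M_0$. For $n\ge5$ they lie in a general pencil for $X_{n-1}$. They do not fill it, since one of its discriminants would then be a square. For $n=4$ the general vector $v_i$ has no zero coordinate, as the example $(1,a,b)$ above shows. Hence $M\mapsto Mv_i$ is injective on $H_3$, which gives the claim.

So $H_\beta$ has dimension $2$, and the same holds for nearby $\beta$. Near $\xi$, the variety $X_n$ is isomorphic to the total space of the lines $\P(H_\beta)$. The lemma follows.
\end{proof}

\begin{proposition}\label{complete}
The $\pi_{ij|kl}$ form a complete collection of fibrations of $X_n$.
\end{proposition}
\begin{proof}
Suppose that a prime divisor is horizontal for none of them, and let $F$ be the equation of its image in $\P(H_n)$. The components of $F=0$ on $X_n$ are conjugate under $S_n$, so none is horizontal. Since $\cC\to X_n$ is an open immersion above the smooth locus, we have:
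\begin{itemize}
\item[$(*)$] every component of $F=0$ on $\cC$ that dominates $B$ maps into $\Sigma_n$.
\end{itemize}
We will show that $F$ vanishes on $H_{n-1}$. This is impossible: near $\xi$ the locus $F=0$ is a union of fibers for each submersion of Lemma \ref{normal}, so it would contain a neighborhood of $\xi$.

Let $n=4$, and let $m$ be the multiplicity of $F$ along $\Sigma_4$. By $(*)$, the zeros of $F$ on a general line $\P(H_\beta)$ are among the four points of Proposition \ref{exist}(b). At such a point, the normal direction of the line is a nonzero traceless operator on the eigenplane, whose eigenlines lie in $V_1$ and $V_2$. So the point and the direction determine $\beta$ up to finitely many choices. The pairs of a point and a normal direction on which the leading form of $F$ vanishes form a family of dimension at most $3$, while $\dim B=4$. Hence $F$ vanishes to order exactly $m$ at each of the four points, and $\deg F=4m$.

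The plane $\P(H_3)$ meets $\Sigma_4$ in the lines $abc=0$ and the points $[1:\pm1:\pm1]$. So the restriction of $F$ is $(abc)^m$ times a form of degree $m$ with multiplicity at least $m$ at these four points. They are not collinear, so this form is zero.

Let $n\ge5$, assume (C1) for $X_{n-1}$, and suppose that $F$ does not vanish on $H_{n-1}$. Take a general point $w$ of any component of $F=0$ on $X_{n-1}$. It is an isolated zero of $F$ on a fiber of some fibration. View that curve as a fiber for $X_n$. A component $\mathcal D$ of $F=0$ on $\cC$ through $w$ then dominates $B$. By $(*)$, the matrix of $w$ becomes derogatory when a zero row and column are added. It was not derogatory before, so it is singular.

By Lemma \ref{sing}(c), the restriction of $F$ to $H_{n-1}$ is therefore a constant times a power of the determinant, and $w$ has $n-1$ distinct eigenvalues. So the image of $\mathcal D$ has dimension at least $\dim B-1=\dim\Sigma_n$. Thus $F$ vanishes on $\Sigma_n\supset\Sigma_{n-1}$. But the determinant of size $n-1$ does not vanish on $\Sigma_{n-1}$. This contradiction proves (C1).

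For (C2), take a cover that is unramified on all generic fibers. By (C1) and purity of the branch locus, it is \'etale over the smooth locus. At a point as in Lemma \ref{sing}(d), the smooth locus has local fundamental group $\Z/2$, with universal cover $(u+iv,u-iv,\delta)=(r^2,s^2,rs)$. A germ of a curve through this point on which $\delta$ has a simple zero does not lift, so a small loop on it generates the group. By Proposition \ref{exist}(b), our cover is \'etale above some point of this kind.

The group $S_n$ permutes our fibrations, and permutes the components of the singular locus transitively. So each component contains such a point, and the cover is \'etale outside codimension $3$. Local complete intersections of dimension at least $3$ satisfy purity ([SGA2], X.3.4), so it is \'etale. Complete intersections of dimension at least $2$ are simply connected ([SGA2], XII.3.5), so it has degree $1$.
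\end{proof}

\section{Proof of the theorem for all sizes}

\begin{proof}[Proof of Theorem \ref{all}]
We begin with (b). For $n=3$ it follows from Proposition \ref{seed}, as the $Z_i$ are isomorphic to $\P^1_\Q$. Let $n\ge4$, assume (b) for $n-1$, and let $A$ be the reduction of $X_n(\Q)$. Call a geometrically integral subvariety $Z$ \emph{rich} if $\#(A\cap Z(\F_p))\gg p^{\dim Z}$. The variety $S_1=R_n$ is rich, being birational to $X_{n-1}\times\P^1$.

For $i=2,\dots,n-1$, choose $j\notin\{1,i,n\}$ and let $\pi=\pi_{1j|in}$. Let $S_i$ be the closure of the union of the $\pi$-fibers that meet $S_{i-1}\cap U_\pi$. Suppose that $S_{i-1}$ is rich. It contains $R_n$, which is invariant under permutations of $\lambda_2,\dots,\lambda_{n-1}$. By Proposition \ref{exist}(a), the map $w\mapsto(J_{\pi(w)},\theta(w))$ is dominant on $S_{i-1}$. So for random $w$ in a suitable dense open subset of $S_{i-1}$ over $\F_p$, each isomorphism class of pairs has probability $O(p^{-2})$.

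By Lemma \ref{index} with $L$ large, and by (E2), there are $\gg p^{\dim S_{i-1}}$ points $w\in A\cap S_{i-1}(\F_p)$ for which $\theta(w)$ has order $\gg p$ in a group of order prime to $p$. They lie in $\gg p^{\dim S_i-1}$ fibers. As $A$ is stable, $S_i$ is rich.

Near the point $\xi$ of Lemma \ref{normal}, the variety $R_n$ contains a smooth germ that contains $X_{n-1}$ and has the additional direction $v_1\odot e_n$. By continuity, $S_i$ contains the local fibers through all points of $S_{i-1}$ near $\xi$. These add the directions $v_i\odot e_n$ in turn. So $S_{n-1}=X_n$, and (b) follows from Propositions \ref{complete} and \ref{zeroone}.

In particular, $X_n(\Q)$ is Zariski dense. By Proposition \ref{real}, it is dense in some component of the smooth real locus. That locus consists of the points with distinct eigenvalues, and it is dense in $X_n(\R)$. It is the union of the conjugates of the chamber $\lambda_1>\dots>\lambda_n$ under permutations of the eigenvalues. This chamber is connected, because the derogatory matrices have codimension at least $2$ in $H_n(\R)$. Hence $X_n(\Q)$ is dense in $X_n(\R)$, and Proposition \ref{thin} gives (a).
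\end{proof}

\section{The rational points on $X$ are $p$-adically dense}

Call a point of $Y(\F_p)$ \emph{good} if the rational points are dense in its residue class in $Y(\Z_p)$, and \emph{bad} otherwise. Any fixed automorphism of $Y$ over $\Q$ preserves the good points when $p$ is large. Multiplication by an integer prime to $p$ is \'etale on a smooth family of elliptic curves, so it maps residue classes onto residue classes. Hence the good points form a stable set. The next lemma uses additive reduction, as Pannekoek [Pa] does.

\begin{lemma}\label{good}
The good points have density $1-o(1)$. All points with $abc=0$ or $f=\pm1$ are good.
\end{lemma}
\begin{proof}
Let $t\ne1$ be rational with $t\equiv1\pmod p$. Then (\ref{weier}) reduces to $v^2=u^3$. The points of $E_t(\Q_p)$ with nonsingular reduction form an extension of $\F_p$ by $\Z_p$. The substitution $(u,v)=(pu',p^{3/2}v')$ puts this group inside the formal group of an integral equation over $\Q_p(\sqrt p)$, which is torsion-free as $2<p-1$. So it is isomorphic to $\Z_p$. The point $P(t)$ reduces to $(4,8)$, and therefore generates it topologically.

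These $t$ are dense in $1+p\Z_p$, so all smooth points of the Weierstrass fiber above $1$ are good. On $Y$, these are the points of the identity component $\cE$ other than its intersection with the conic $x=a$, $b=-c$. The automorphism $x\leftrightarrow y$, $a\leftrightarrow c$ preserves $\cE$ and exchanges that conic with $\cO$. So the remaining point of $\cE$ is good too.

By Proposition \ref{K3complete}, translations along $g$ carry $\cE$ to $T_2$ and to the conic $a=x=0$. Translations along $f$ carry $T_2$ to the $Z_i$. So all points of these curves and of their $G$-conjugates are good. This includes all points with $abc=0$ or $f=\pm1$. Proposition \ref{seed} gives the density.
\end{proof}

Fix a small $\eta>0$. Call $p$ \emph{exceptional} if some elliptic curve $E/\F_p$ satisfies $\#E(\F_p)/e(E)\le p^{7/16+\eta}$.

\begin{lemma}\label{exc}
The number of exceptional primes $p\le T$ is $O(T^{15/16+2\eta})$.
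\end{lemma}
\begin{proof}
Write $\#E(\F_p)=ke$, with $k\le T^{7/16+\eta}$ and $e\le3T$. We have $p\equiv1\pmod{\rad(e)}$ and $p=ke+O(\sqrt T)$, while $\rad(e)^2\le ke$. So given $k$ and $e$, there are $O(\sqrt T/\rad(e))$ possible $p$. Finally, $\sum_{e\le3T}1/\rad(e)\ll T^\eta$.
\end{proof}

We need a bound for the number $I$ of incidences between $\mu^2$ lines in $\F_p^2$ and the Cartesian product of two sets of size $\mu$. Stevens and de Zeeuw ([SdZ], Thm.~4) prove $I\ll\mu^{11/4}$ when $\mu^3\ll p^2$. Vinh [Vi] proves $I\le\mu^4/p+\mu^2\sqrt p$ for all $\mu$. Together these give, for all $\mu$,
\begin{equation}\label{inc}
I\ll\mu^{11/4}+\mu^4/p.
\end{equation}

\begin{proposition}\label{nobad}
If $p$ is sufficiently large and not exceptional, then there are no bad points.
\end{proposition}
\begin{proof}
Suppose that there are bad points, and let $S$ be the set of values that $f$ takes on them. By Lemma \ref{good} we have $S\subset\F_p^*\setminus\{\pm1\}$. By $G$-invariance, all nine ratios $x/a,\dots,z/c$ of a bad point lie in $S$. They satisfy
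\begin{equation}\label{sumprod}
\frac xa+\frac ya+\frac za=0,\qquad\frac xa\cdot\frac yb\cdot\frac zc=2.
\end{equation}
The first relation shows that $S_0=S\setminus\{\pm2\}$ is nonempty.

For $t\in S_0$ the fiber $E_t$ is smooth. Its order is divisible by $4$, hence prime to $p$. A point with a bad multiple is bad, so by Lemma \ref{nu} the fiber contains at least $\nu(E_t)$ bad points. Let $\mu=\#S$, let $\nu$ be a median of the numbers $\nu(E_t)$ for $t\in S_0$, and put $s=p/\nu$. As $p$ is not exceptional,
\begin{equation}\label{lower}
\nu\gg p^{7/16+\eta}/\log p.
\end{equation}

The functions $y/a$ and $y/b$ on $E_t$ are nonconstant of degree at most $4$. So $\mu\ge\nu/4$. By (\ref{sumprod}), each $t\in S_0$ with $\nu(E_t)\ge\nu$ has at least $\nu/4$ representations as $-t_1-t_2$, and at least $\nu/4$ as $2/(t_3t_4)$, with all $t_i\in S$. The equation
$$t_1=-2t_4^{-1}t_3^{-1}-t_2$$
thus has $\gg\mu\nu^2$ solutions in $S$. They are incidences between the points $(t_3^{-1},t_1)$ and $\mu^2$ lines indexed by $(t_2,t_4)$. By (\ref{inc}),
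\begin{equation}\label{growth}
\nu^2\ll\mu^{7/4}+\mu^3/p.
\end{equation}

On the other hand, at least half of the $t\in S_0$ have $\nu(E_t)\le p/s$. Fix $\eps<\min(\eta,1/20)$. Lemma \ref{nu} gives
$$\mu\ll\nu s^\eps+p^{1/2+\eps}.$$
If the second term were the larger, (\ref{growth}) would give $\nu\ll p^{7/16+\eps}$, contrary to (\ref{lower}). So $\mu\ll\nu s^\eps$, and (\ref{growth}) becomes
$$1\ll\nu^{-1/4}p^{2\eps}+s^{3\eps-1}.$$
The first term is $o(1)$ by (\ref{lower}), so $s\ll1$. There are thus $\gg\mu\nu\gg p^2$ bad points, contrary to Lemma \ref{good}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{padic}]
Take $\eta\le\eps/2$. By Lemma \ref{exc} and Proposition \ref{nobad}, the set $Y(\Q)$ is dense in $Y(\Q_p)$ for all but $O(T^{15/16+\eps})$ primes $p\le T$. For such a prime, every nonempty open set $O_p\subset Y(\Q_p)$ meets $U(\Q)$.

The space $X(\R)$ is connected, because its chambers are connected and the closures of adjacent chambers share a node. Above each node, $Y(\R)$ contains a circle, so $Y(\R)$ is connected as well. By Proposition \ref{real}, the rational points in $O_p$ are dense in $Y(\R)$. This proves the theorem for $Y$. Each exceptional curve is isomorphic to $\P^1_\Q$, so $Y\to X$ is surjective on real and $p$-adic points. The theorem for $X$ follows.
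\end{proof}

\section*{References}

\begin{itemize}
\item[{[BGS]}] Bourgain, J., Gamburd, A. and Sarnak, P., Markoff triples and strong approximation, \emph{C. R. Math.} {\bf354} (2016), 131--135.
\item[{[BLV]}] Beukers, F., van Luijk, R. and Vidunas, R., A linear algebra exercise, \emph{Nieuw Arch. Wiskd.} {\bf3} (2002), 139--140.
\item[{[BT]}] Bogomolov, F. and Tschinkel, Yu., Density of rational points on elliptic K3 surfaces, \emph{Asian J. Math.} {\bf4} (2000), 351--368.
\item[{[CZ]}] Corvaja, P. and Zannier, U., On the Hilbert property and the fundamental group of algebraic varieties, \emph{Math. Z.} {\bf286} (2017), 579--602.
\item[{[De]}] Demeio, J.L., Elliptic fibrations and Hilbert property, arXiv:1808.09808.
\item[{[GM1]}] Gupta, R. and Murty, M.R., A remark on Artin's conjecture, \emph{Invent. Math.} {\bf78} (1984), 127--130.
\item[{[GM2]}] Gupta, R. and Murty, M.R., Primitive points on elliptic curves, \emph{Compositio Math.} {\bf58} (1986), 13--44.
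\item[{[HV]}] Hall, C. and Voloch, J.F., Towards Lang--Trotter for elliptic curves over function fields, \emph{Pure Appl. Math. Q.} {\bf2} (2006), 163--178.
\item[{[KNS]}] Konstantinou, A., Navone, G. and Spencer, H., On the $p$-adic density of rational points on split Kummer surfaces, arXiv:2612.02165.
\item[{[Ko]}] Koll\'ar, J., Fundamental groups of rationally connected varieties, \emph{Michigan Math. J.} {\bf48} (2000), 359--368.
\item[{[Le]}] Lenstra, H.W., Jr., Factoring integers with elliptic curves, \emph{Ann. of Math.} {\bf126} (1987), 649--673.
\item[{[LMvL]}] Logan, A., McKinnon, D. and van Luijk, R., Density of rational points on diagonal quartic surfaces, \emph{Algebra Number Theory} {\bf4} (2010), 1--20.
\item[{[Pa]}] Pannekoek, R., On $p$-adic density of rational points on K3 surfaces, arXiv:1301.7281.
\item[{[SD]}] Swinnerton-Dyer, P., Density of rational points on certain surfaces, \emph{Algebra Number Theory} {\bf7} (2013), 835--851.
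\item[{[SdZ]}] Stevens, S. and de Zeeuw, F., An improved point-line incidence bound over arbitrary fields, \emph{Bull. London Math. Soc.} {\bf49} (2017), 842--858.
\item[{[SGA1]}] Grothendieck, A., \emph{Rev\^etements \'etales et groupe fondamental}, Lect. Notes in Math. {\bf224}, Springer, 1971.
\item[{[SGA2]}] Grothendieck, A., \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux}, North-Holland, 1968.
\item[{[Vi]}] Vinh, L.A., The Szemer\'edi--Trotter type theorem and the sum-product estimate in finite fields, \emph{European J. Combin.} {\bf32} (2011), 1177--1181.
\item[{[vL]}] van Luijk, R., A K3 surface associated to certain integral matrices with integral eigenvalues, arXiv:math/0411600.
\end{itemize}

\end{document}
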